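\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Surface Autocorrelation Exponent after a Critical Quench:\\
Second Order in $4-d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semi-infinite $O(n)$ model with relaxational dynamics is quenched from high
temperature to its critical point. We calculate the exponent of the
autocorrelation at the surface to order $\epsilon^2$, where $\epsilon=4-d$,
for all $n$ and for both the ordinary and the special transition. This
exponent contains an independent anomalous dimension, located where the
surface meets the initial time, which had been known only to order
$\epsilon$. As checks, the same integrals reproduce the two-loop bulk
autocorrelation exponent and, in equilibrium, the two-loop static surface
exponents and the dynamic exponent.
\end{abstract}

\maketitle

An infinite system that is cooled suddenly from a disordered state to its
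critical temperature stays out of equilibrium at all times \cite{Bray,CG}.
Critical correlations spread over a length $\xi(t)\sim t^{1/{\cal Z}}$, and the
overlap with the initial configuration decays as $\xi^{-\lambda_b}$. The
exponent $\lambda_b$ is independent of the static exponents and of
${\cal Z}$ \cite{JSS,Huse}. For the $O(n)$ model it has been known to second
order in $\epsilon=4-d$ since the work of Janssen, Schaub and Schmittmann
\cite{JSS}.

At a free surface the scaling dimension of the order parameter changes from
$x_b=\beta/\nu$ to $x_s=\beta_1/\nu$ \cite{Diehl}, while ${\cal Z}$ is
unchanged \cite{DD}. Majumdar and Sengupta \cite{MS} showed that the
autocorrelation there decays with a different exponent $\lambda_s$, and they
gave values for it to order $\epsilon$ and at $n=\infty$. These values obey the
relation $\lambda_s=\lambda_b+2(x_s-x_b)$ of Ritschel and Czerner \cite{RC},
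with which later simulations were compared \cite{Pl}. Marcuzzi, Gambassi and
Pleimling \cite{MGP,MG} then found an additional singularity on the ``edge''
where the surface meets the initial time. In terms of their exponent
$\theta_E$, the relation becomes
\begin{equation}
\lambda_s=\lambda_b+2(x_s-x_b)-{\cal Z}\theta_E .
\label{rel}
\end{equation}
They calculated $\theta_E$ at one loop, and we know of no result beyond that
order. In this letter we obtain $\theta_E$, and with it $\lambda_s$, at two
loops.

The order parameter $\vec\phi$ has $n$ components and lives in the half-space
$\vec x=(\vec r,z)$, $z\ge0$. Its free energy is
\begin{equation}
F=\int d^dx\Big[\tfrac12(\nabla\vec\phi)^2+\tfrac12r_0\vec\phi^{\,2}
+\tfrac14u(\vec\phi^{\,2})^2\Big]
+\tfrac12c\int_{z=0}d^{d-1}r\,\vec\phi^{\,2}.
\end{equation}
We use dimensional regularization. The bulk critical point is then at $r_0=0$,
the special transition at $c=0$ and the ordinary transition at $c=\infty$
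\cite{Diehl}. To treat both transitions together we put $\sigma=+1$ (special)
or $\sigma=-1$ (ordinary), and
\[
j=\frac{1-\sigma}{2},\quad D=2-\sigma,\quad \rho=3^{\sigma/2},\quad
N=n+2,\quad \omega=\frac{\epsilon}{2}.
\]

We need the following published results. The renormalized coupling $g$ and its
fixed point are \cite{ZJ}
\begin{equation}
\frac{u}{(4\pi)^{d/2}}=\mu^\epsilon g\Big[1+\frac{n+8}{\omega}g+\dots\Big],
\qquad
g_*=\frac{\epsilon}{2(n+8)}\Big[1+\frac{3(3n+14)}{(n+8)^2}\epsilon+\dots\Big].
\label{gstar}
\end{equation}
Up to terms of order $\epsilon^3$, the bulk \cite{ZJ,HHM,JSS} and surface
\cite{DD2,Diehl} exponents can be written as
\begin{gather}
\eta=2Ng_*^2,\qquad {\cal Z}=2+\big(6\ln\tfrac43-1\big)\eta,\label{etaz}\\
\lambda_b=d-Ng_*+6Ng_*^2\big(1-2\ln\tfrac32\big),\label{lb}\\
x_s-x_b=j-Ng_*+6(1+\sigma)Ng_*^2 .\label{xs}
\end{gather}

The quantity of interest is
$A(z,t)=\langle\phi_1(\vec r,z,t)\phi_1(\vec r,z,0)\rangle\sim\xi^{-\lambda_s}$,
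at fixed $z$ and late times. Our result is
\begin{align}
\lambda_s&=d+2j-N(2+\rho)g_*
+2Ng_*^2\Big[NP+6Q+3(2+\sigma)-6\ln\tfrac32\Big]+O(\epsilon^3),\label{main}\\
\theta_E&=\tfrac12N(\rho-1)g_*-Ng_*^2\big[NP+6Q-3(1+\sigma)\big]+O(\epsilon^3).
\label{thetaE}
\end{align}
The constants $P$ and $Q$ do not depend on $n$. They are given exactly by
Eqs.~(\ref{P}) and (\ref{Q}) below, and their values are
\begin{equation}
P_{or}\simeq-0.048,\quad Q_{or}\simeq0.046,\qquad
P_{sp}\simeq-0.616,\quad Q_{sp}\simeq2.739 .
\label{PQnum}
\end{equation}
The $O(\epsilon)$ term of Eq.~(\ref{thetaE}) agrees with Ref.~\cite{MGP}. The
$O(\epsilon^2)$ term is new.

The dynamics is $\partial_t\vec\phi=-\delta F/\delta\vec\phi+\vec\eta$, with
Gaussian white noise of strength $2$. The initial field is Gaussian white noise
of strength $\Delta$. Integration by parts over the initial field shows that
$A$ equals $\Delta$ times the response of $\phi_1(\vec x,t)$ to
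$\phi_1(\vec x,0)$. In this response $\Delta$ is irrelevant and can be set to
zero \cite{JSS}.

We work in the usual renormalization-group framework for boundaries
\cite{Diehl,JSS,MG}. An initial perturbation close to the surface is
represented by the leading edge operator
${\cal E}=\partial_z^j\tilde\phi_1|_{\vec x=0,\,t=0}$, where $\tilde\phi$ is the
response field. This operator is renormalized multiplicatively and has some
dimension $x_E$. The profile that it generates scales as
\[
m(\vec x,t)=\langle\phi_1(\vec x,t)\,{\cal E}\rangle
=\xi^{-x_b-x_E}f(\vec x/\xi),
\]
with $f\propto(z/\xi)^{x_s-x_b}$ near the surface. Hence $\lambda_s=x_s+x_E$.

It is not necessary to find $f$. We follow only the moment
$M(t)=\int d^dx\,z^jm(\vec x,t)$, which plays the part that the total
magnetization plays in the bulk \cite{JSS}. It behaves as $t^{-\kappa}$ with
${\cal Z}\kappa=x_b+x_E-d-j$. Therefore
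\begin{equation}
\lambda_s=d+j+x_s-x_b+{\cal Z}\kappa,\qquad \lambda_b=d+{\cal Z}\kappa_b ,
\label{lk}
\end{equation}
where $\kappa_b$ is the corresponding exponent of the infinite system.

Consider first $u=0$. Let $p_\tau(z)=(4\pi\tau)^{-1/2}e^{-z^2/4\tau}$ and
$k_\tau(z,z')=p_\tau(z-z')+\sigma p_\tau(z+z')$. Let $K_\tau$ be the product of
$k_\tau$ and the heat kernel in the $d-1$ parallel directions. For $t>t'$ the
response and correlation propagators are
\begin{equation}
R=K_{t-t'},\qquad C=\int_{t-t'}^{t+t'}d\tau\,K_\tau .
\label{RC}
\end{equation}
Since $\int_0^\infty dz\,z^jk_\tau(z,z')=z'^j$, free propagation conserves $M$.
Thus $\kappa=0$, and Eq.~(\ref{lk}) gives the Gaussian value
$\lambda_s=d+2j$ of Ref.~\cite{MS}.

The free profile, integrated over $\vec r$, is $m_0=2(z/2t)^jp_t(z)$. The
function $z^jm_0$ is the probability density of the radius $z_t$ of a
$D$-dimensional Brownian motion that starts at the origin and has variance $2t$
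per coordinate. The transition density of this radius is
$(z/z')^jk_\tau(z,z')$. We denote averages over this motion by an overbar. For
$t'\le t$,
\begin{equation}
\overline{e^{-\alpha z_t^2-\alpha'z_{t'}^2}}
=\big[(1+4\alpha t)(1+4\alpha't')-16\alpha\alpha't'^2\big]^{-D/2}.
\label{BM}
\end{equation}
This formula will take care of the last spatial integration in every diagram.

We now turn on the interaction. To second order in $u$ the Dyson equation is
\begin{equation}
\partial_tm=\nabla^2m-(V_1+V_2)m
+6Nu^2\int_0^tdt'\!\int d^dx'\,C^2R\;m(\vec x',t').
\label{dyson}
\end{equation}
Here $V_1$ is $Nu$ times the free variance of one field component, and $V_2$ is
its first correction:
\begin{align}
V_1(z,t)&=\frac{Nu}{(4\pi)^{d/2}}\int_0^{2t}d\tau\,\tau^{\omega-2}
\big(1+\sigma e^{-z^2/\tau}\big),\label{V1}\\
V_2(z,t)&=-2Nu\int_0^tdt'\!\int d^dx'\,R\,C\;V_1(z',t').\label{V2}
\end{align}
Multiply Eq.~(\ref{dyson}) by $z^j$, integrate over space and divide by $M$.
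With $\hat g=u(4\pi)^{-d/2}(2t)^\omega$ the outcome has the form
\begin{equation}
-t\,\partial_t\ln M=\tfrac12N\hat g\,a
-\hat g^2\big(\tfrac14N^2I_1+\tfrac12N^2I_2+3NI_3\big)+O(\hat g^3).
\label{keff}
\end{equation}
We derive the four coefficients in turn, in units where $2t=1$ and with
$s=t'/t$.

The first-order term is $t\,\overline{V_1(z_t,t)}$, so that
\begin{equation}
a(\omega)=\int_0^1d\tau\,\tau^{\omega-2}\big[1+\sigma(1+2/\tau)^{-D/2}\big]
=a_0+a_1\omega+\dots
\label{a}
\end{equation}
Iterating $V_1$, and dividing by $M$, gives $-t\int_0^tdt'$ of the covariance of
$V_1(z_t,t)$ and $V_1(z_{t'},t')$. The $z$-independent part of $V_1$ drops out
of this covariance. We measure the second parameter $\tau'$ in units of $2t'$
and use Eq.~(\ref{BM}) to find
\begin{multline}
I_1=\int_0^1ds\,s^{\omega-1}\int_0^1\!\!\int_0^1d\tau\,d\tau'\,
(\tau\tau')^{D/2-2+\omega}\\
\times\Big\{\big[(\tau+2)(\tau'+2)-4s\big]^{-D/2}
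-\big[(\tau+2)(\tau'+2)\big]^{-D/2}\Big\}.
\label{I1}
\end{multline}

The coefficient $I_2$ comes from $t\,\overline{V_2}$. As $V_1$ is even in $z'$,
we may extend the $z'$ integral in Eq.~(\ref{V2}) to the whole line and omit the
image term of $R$. Let $\tau_0=t-t'$, let $\tau_1$ be the parameter of $C$, and
define
\[
w=\tau_0+\tau_1,\qquad \zeta=(\tau_1-\tau_0)/w,\qquad q=w(1-\zeta^2).
\]
Then $(w,\zeta)$ covers the unit square, $dt'd\tau_1=\frac12w\,dw\,d\zeta$ and
$s=1-w(1-\zeta)$. The parallel integral gives $(4\pi w)^{-(d-1)/2}$. For the
$z'$ integral we use
\begin{align*}
p_{\tau_0}(z-z')\,p_{\tau_1}(z-z')&=p_w(0)\,p_{q/4}(z'-z),\\
p_{\tau_0}(z-z')\,p_{\tau_1}(z+z')&=p_w(2z)\,p_{q/4}(z'-\zeta z).
\end{align*}
The average over $z$ then yields
\begin{multline}
I_2=\int_0^1dw\,w^{\omega-1}\int_0^1d\zeta\int_0^sd\tau\,\tau^{\omega-2}
\bigg\{1+\sigma\Big(1+\frac2w\Big)^{-D/2}\\
+\sigma\sqrt{\frac{\tau}{\tau+q}}\Big(1+\frac{2}{\tau+q}\Big)^{-D/2}
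+\sqrt{\frac{\tau}{\tau+q}}
\Big(1+\frac2w+\frac{2\zeta^2}{\tau+q}\Big)^{-D/2}\bigg\}.
\label{I2}
\end{multline}

The coefficient $I_3$ comes from the last term of Eq.~(\ref{dyson}). This time
we extend the $z$ integral to the whole line, again omitting the image term of
$R$. Let $\tau_1,\tau_2$ be the parameters of the two $C$ lines, and put
$b_i=\tau_0/\tau_i$, $\Sigma=1+b_1+b_2$ and $v=2t'/\tau_0$. Then
$\tau_0=1/(2+v)$, and the limits in Eq.~(\ref{RC}) become $0<b_i<1$ and
$v>v_0=1/\min(b_1,b_2)-1$.

Let $L\subseteq\{1,2\}$ be the set of lines on which the image term is chosen.
Define $\beta_L=\sum_{i\in L}b_i$, $\gamma_L=1-2\beta_L/\Sigma$ and
$h_L=\beta_L(\Sigma-\beta_L)/\Sigma$. The $z$ integral is
\[
\int dz\,z^j
e^{-[(\Sigma-\beta_L)(z-z')^2+\beta_L(z+z')^2]/4\tau_0}
=\sqrt{4\pi\tau_0/\Sigma}\;(\gamma_Lz')^j\,e^{-h_Lz'^2/\tau_0}.
\]
Together with the parallel integral and the normalization of the kernels, the
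prefactor is
$(4\pi)^{-d}(\tau_0\tau_1+\tau_0\tau_2+\tau_1\tau_2)^{-d/2}$. The remaining
integral over $z'$ is the average (\ref{BM}) at time $t'$. This gives
\begin{equation}
I_3=\int_0^1\!\!\int_0^1\frac{db_1\,db_2}{(b_1b_2)^{\omega}\,\Sigma^{2-\omega}}
\int_{v_0}^\infty\frac{dv}{(2+v)^{2\omega}}
\sum_L\sigma^{|L|}\gamma_L^j\,(1+2vh_L)^{-D/2}.
\label{I3}
\end{equation}

These integrals converge for $\omega>1$ and are continued analytically to
$\omega=0$. The pure powers $\tau^{\omega-2}$ and $(2+v)^{-2\omega}$ integrate
without a pole there. Two logarithmic divergences occur, at $w\to0$ in $I_2$ and
at $\min(b_1,b_2)\to0$ in $I_3$.

All other non-integrable singularities belong to the image terms and have
half-odd powers at $\omega=0$. They are $\tau^{-3/2}$, $\tau'^{-3/2}$,
$w^{-3/2}$, the tail $v^{-1/2}$, and the corner $\tau=\tau'=1-s=0$ of $I_1$ for
$D=1$. To see this for the corner, rescale the two smaller of these three
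variables by the largest; the largest then appears with the power
$-\frac32+2\omega$. Half-odd powers produce no poles, so in these places we can
set $\omega=0$ and take the Hadamard finite part. This is understood below.

The two poles are easily isolated. At $w=0$ the first and third terms of
Eq.~(\ref{I2}) integrate to $a(\omega)$, so that $I_2$ has the singular part
$a(\omega)/\omega$. In Eq.~(\ref{I3}) take $b_1<b_2$ and multiply by two. The
substitution $1+v=1/(b_1\tau)$ shows that the $v$ integral of the terms
$L=\emptyset$ and $L=\{1\}$ behaves as $b_1^{2\omega-1}a(2\omega)$ for
$b_1\to0$. This leading part contributes
\begin{equation}
\frac{2a(2\omega)}{\omega}\int_0^1db_2\,(1+b_2)^{\omega-2}
=\frac{a(\omega)}{\omega}+a_1+a_0(1-\ln2)+O(\omega),
\label{pole3}
\end{equation}
and the rest of $I_3$ is finite. We may therefore write
$I_{2,3}=a(\omega)/\omega+\hat I_{2,3}+O(\omega)$.

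Now insert Eq.~(\ref{gstar}) in Eq.~(\ref{keff}), with $2t\mu^2=1$. The poles
cancel because $n+8=N+6$, which confirms at two loops that $M$ is
multiplicatively renormalizable. The renormalization of time starts at order
$g^2$ and would affect Eq.~(\ref{keff}) only at order $g^3$. At the fixed point
$\omega=(N+6)g_*+O(g_*^2)$, and we obtain
\begin{equation}
\kappa=\tfrac12Na_0g_*+Ng_*^2\,(N{\cal P}+6{\cal Q}),\qquad
{\cal P}=\frac{a_1-\hat I_2}{2}-\frac{I_1}{4},\qquad
{\cal Q}=\frac{a_1-\hat I_3}{2}.
\label{kappa}
\end{equation}
Each quantity here is the sum of a bulk part, which contains no image term, and
a surface part.

For the bulk part, $a=-1/(1-\omega)$, so $a_0=a_1=-1$. Also $I_1=0$ and
$\hat I_2=-\int_0^1\frac{dw}{w}\int_0^1d\zeta\,(1/s-1)=-1$. The remainder of
$I_3$ after subtracting (\ref{pole3}) is
\[
-2\int_{b_1<b_2}\frac{db_1db_2}{b_1}
\Big[\frac{1+b_1}{\Sigma^2}-\frac{1}{(1+b_2)^2}\Big]=2\ln3-3\ln2 .
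\]
Hence ${\cal P}=0$ and ${\cal Q}=\frac12-\ln\frac32$. By Eq.~(\ref{lk}) this
reproduces the known value (\ref{lb}).

We come to the surface part, for which we write ${\cal P}=P$ and ${\cal Q}=Q$.
An integration by parts in Eq.~(\ref{a}) gives
\[
a_0=-\rho,\qquad
a_1=\int_0^1\frac{d\tau}{\tau}\Big(1+\frac2\tau\Big)^{\sigma/2}
=\ell-(1+\sigma)\sqrt3,\qquad \ell=\ln(2+\sqrt3).
\]
In $I_1$ we integrate over $\tau'$ by means of
\begin{equation}
\int_0^1d\tau'\,\tau'^{D/2-2}(X\tau'+Y)^{-D/2}=-\frac{2\sigma}{Y}(X+Y)^{\sigma/2}
\label{elem}
\end{equation}
and then substitute $y^2=\tau/(3\tau+6-4s)$. The result is
\[
I_1=\int_0^1\frac{ds}{s}\,[W(s)-W(0)],\qquad
W(s)=-\sigma\int_0^{(9-4s)^{-1/2}}\frac{y^{-1-\sigma}\,dy}{1-s+sy^2}.
\]
Explicitly,
\[
W_{or}=\frac{\arcsin[\sqrt s/(3-2s)]}{\sqrt{s(1-s)}},\qquad
W_{sp}=\frac{\sqrt{9-4s}+sW_{or}}{1-s}.
\]
The arcsine has derivative $(3+2s)/[2(3-2s)\sqrt{s(1-s)(9-4s)}\,]$. Removing it
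by partial integration, we find
\begin{equation}
I_1^{or}=\tfrac23+H_1+H_2=1.6194\ldots,\qquad
I_1^{sp}=-2\sqrt5+9H_1+3H_2=-1.0691\ldots,
\label{I1res}
\end{equation}
where
\begin{align*}
H_1&=\int_0^1\frac{ds}{s}\Big[\frac{1}{\sqrt{9-4s}}-\frac13\Big]
=\frac23\ln\frac{6}{3+\sqrt5},\\
H_2&=\int_0^1\frac{4\,ds}{(3-2s)\sqrt{9-4s}}
=\frac{2}{\sqrt3}\ln\frac{4+\sqrt{15}}{2+\sqrt3}.
\end{align*}

In $I_2$, the second term in braces contributes
\[
\sigma\int_0^1\frac{dw}{w^2}\Big(1+\frac2w\Big)^{-D/2}\ln(1-w)=\ell-\rho\ln6 ,
\]
as one sees by substituting $y^2=w/(w+2)$. The $\tau$ integrals of the third and
fourth terms are $\sigma\Phi(1)$ and $\Phi(1+2/w)$, where
\[
\Phi(X)=\int_0^sd\tau\,\tau^{-3/2}(\tau+q)^j(X\tau+q+2)^{-D/2}.
\]
With $U=\sqrt{X+(q+2)/s}$, Eq.~(\ref{elem}) gives
\begin{equation}
\Phi_{sp}=-\frac{2U}{q+2},\qquad
\Phi_{or}=\frac{2}{(q+2)^2}\Big[\frac{q+2-Xq}{U}-qU\Big].
\end{equation}
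We take $s$ and $\zeta$ as variables, so that $w=(1-s)/(1-\zeta)$ and
$q=(1-s)(1+\zeta)$. Then $\hat I_2=\ell-\rho\ln6+J_1+J_2$, with the convergent
integrals
\begin{align}
J_1&=\int_0^1\frac{ds}{1-s}\int_0^sd\zeta\,\big[\rho+\sigma\Phi(1)\big],\\
J_2&=\int_0^1\frac{ds}{1-s}\bigg[\int_0^sd\zeta\,\Phi\Big(1+\frac2w\Big)
+\frac{(1+\sigma)\sqrt2}{3}\sqrt{\frac{s}{1-s}}\,\bigg]
+\frac{(1+\sigma)\sqrt2\,\pi}{3}.
\end{align}
The terms proportional to $1+\sigma$ implement the finite part at $s=1$, since
$\int_0^1s^{1/2}(1-s)^{-3/2}ds=-\pi$ in that sense. Equation (\ref{kappa}) now
gives
\begin{equation}
P=\tfrac12\big[\rho\ln6-(1+\sigma)\sqrt3-J_1-J_2\big]-\tfrac14I_1 .
\label{P}
\end{equation}

In the remainder of $I_3$ we can put $\omega=0$. For $L\neq\emptyset$ the $v$
integral is $-\sigma(1+2v_0h_L)^{\sigma/2}/h_L$. On the triangle
$0<b_1<b_2<1$ define
\[
G(\beta)=\frac{(1-2\beta/\Sigma)^j}{\Sigma\,\beta\,(\Sigma-\beta)}
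\bigg[1+\frac{2(1-b_1)\,\beta\,(\Sigma-\beta)}{b_1\Sigma}\bigg]^{\sigma/2}.
\]
The three non-empty sets $L$ lead to three convergent integrals over this
triangle:
\begin{equation}
J_3=\iint\Big[G(b_1)-\frac{\rho}{b_1(1+b_2)^2}\Big],\qquad
J_4=\iint G(b_2),\qquad J_5=\iint G(b_1+b_2).
\end{equation}
The remainder equals $-2(J_3+J_4+\sigma J_5)$. Adding the finite terms of
Eq.~(\ref{pole3}), we get
\begin{equation}
Q=\tfrac12\rho\,(1-\ln2)+J_3+J_4+\sigma J_5 .
\label{Q}
\end{equation}

Altogether $\kappa=\kappa_b-\frac12N\rho g_*+Ng_*^2(NP+6Q)$. Since
$\kappa=O(\epsilon)$, we may replace ${\cal Z}\kappa$ by $2\kappa$ in
Eq.~(\ref{lk}). Equation (\ref{xs}) then yields Eq.~(\ref{main}), and
Eq.~(\ref{rel}) yields Eq.~(\ref{thetaE}). This completes the derivation.

We have not found closed forms for $J_1,\dots,J_5$. Their integrands become
smooth after the substitutions $s=\sin^2\vartheta$ and $b_1=b_2\chi^2$, so
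low-order Gauss--Legendre rules, evaluated by hand, are sufficient.
Table~\ref{tab} lists the values from two successive rules. The decimals in
Eq.~(\ref{PQnum}) come from the higher rule. They are quadrature estimates,
uncertain in the last digit.

\begin{table}[t]
\caption{The integrals in Eqs.~(\ref{P}) and (\ref{Q}). The higher rule has five
nodes in $\vartheta$ for $J_{1,2}$ and $4\times4$ nodes in $(b_2,\chi)$ for
$J_{3,4,5}$. The lower rule has four and $3\times3$ nodes.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrrr}
 & $J_1$ & $J_2$ & $J_3$ & $J_4$ & $J_5$\\ \hline
ordinary, higher rule & $0.9452$ & $-0.6241$ & $-0.1306$ & $0.1357$ & $0.0475$\\
ordinary, lower rule & $0.9451$ & $-0.6234$ & $-0.1311$ & $0.1354$ & $0.0475$\\
special, higher rule & $-0.1003$ & $1.5058$ & $-0.3341$ & $1.4639$ & $1.3431$\\
special, lower rule & $-0.0999$ & $1.5061$ & $-0.3349$ & $1.4631$ & $1.3425$
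\end{tabular}
\end{ruledtabular}
\end{table}

The agreement with Eq.~(\ref{lb}) tests the time integrations but not the image
terms. To test these, apply the same surface source to a system that is already
in equilibrium. The upper limit in $C$ is then infinite. In
Eqs.~(\ref{a})--(\ref{I3}) the integrands are unchanged, but $\tau$, $\tau'$
and $w$ run to infinity and $v_0=0$. All the integrals become elementary. With
bulk and surface parts taken together, they are
\begin{gather*}
a_0=-1,\qquad a_1=\ln2-1-\sigma,\qquad I_1=-2\sigma,\\
\hat I_2=\ln2-1,\qquad \hat I_3=\ln2-2(1+\sigma)-2\ln\tfrac43 .
\end{gather*}
Equation (\ref{kappa}) gives
$\kappa=-\frac12Ng_*+3Ng_*^2\,(1+\sigma+2\ln\frac43)$. On the other hand, the
fluctuation-dissipation theorem requires $x_E=x_s+{\cal Z}$ in equilibrium, that
is, ${\cal Z}\kappa=x_s-x_b-j+\eta+{\cal Z}-2$. By Eqs.~(\ref{etaz}) and
(\ref{xs}), the two expressions agree for every $n$ and for both transitions.

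The limit $n\to\infty$ shows why $\lambda_s$ is an independent exponent. There
the last term of Eq.~(\ref{dyson}) is absent, and the self-consistent potential
has the form $t^{-1}{\cal V}(y)$ with $y=z/\sqrt t$. Writing the profile,
integrated over $\vec r$, as $t^{-E}e^{-y^2/8}\psi(y)$, we get
\[
\Big[-\partial_y^2+\frac{y^2}{16}+\frac14+{\cal V}(y)\Big]\psi=E\psi,\qquad
E=\kappa+\frac{1+j}{2}.
\]
The exponent is a ground-state energy and so depends on the whole function
${\cal V}$. In Ref.~\cite{MS} the potential was taken to act symmetrically on
the initial and the final point of the correlator, in which case only its limits
at small and large $y$ matter. The values found there, $(5d-8)/2$ and
$(5d-12)/2$, are therefore not exact. From Eq.~(\ref{main}), up to terms of
order $\epsilon^3$,
\begin{align}
\lambda_{or}&=\frac{5d-8}{2}+\frac12\Big(1-\frac{1}{\sqrt3}\Big)\epsilon
-0.024\,\epsilon^2,\\
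\lambda_{sp}&=\frac{5d-12}{2}-\frac12\big(\sqrt3-1\big)\epsilon
-0.308\,\epsilon^2 .
\end{align}

For the Ising model, $n=1$, the series are
\begin{align}
\lambda_{or}&=6-1.430\,\epsilon-0.257\,\epsilon^2, &
\theta_{E,or}&=-0.0352\,\epsilon-0.0234\,\epsilon^2,\\
\lambda_{sp}&=4-1.622\,\epsilon+0.000\,\epsilon^2, &
\theta_{E,sp}&=0.0610\,\epsilon-0.0411\,\epsilon^2 .
\end{align}
Setting $\epsilon=1$ and using ${\cal Z}=2.0245$ \cite{Has}, we find
$\lambda_{or}/{\cal Z}\approx2.13$ and $\lambda_{sp}/{\cal Z}\approx1.17$. At
first order the ordinary value would be $2.26$. Pleimling's simulations
\cite{Pl} gave $2.10(1)$ and $1.16(2)$ from the autocorrelation, and $2.18(3)$
and $1.24(2)$ from the autoresponse. For each transition our value lies between
the two.

The edge exponent alone is a small difference and is less well determined. At
$\epsilon=1$ the series give $-0.06$ (ordinary) and $0.02$ (special). The slopes
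measured in Ref.~\cite{MGP} imply $-0.20(3)$ and $0.14(3)$, which have the same
signs but are much larger. The data of Ref.~\cite{Pl} imply values below $0.1$
in magnitude. Our second-order terms are comparable to the first-order ones, so
these extrapolations have no controlled error and cannot decide between the
simulations.

With Eq.~(\ref{main}), the surface autocorrelation exponent is known to the same
order as the bulk result of Ref.~\cite{JSS}. Two problems remain open. One is to
find the self-consistent potential at $n=\infty$, which would give $\lambda_s$
in fixed dimension. The other is to measure $\theta_E$ in three dimensions with
corrections to scaling under control.

\end{document}
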